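\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ome}{\Omega}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\title{Cylindrically bounded solutions of elliptic curvature equations in $\H^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary second order elliptic equation for hypersurfaces of $\H^n\times\R$ which is invariant under all isometries. We prove that a connected properly embedded solution with bounded geometry which lies in a vertical cylinder is rotational: it is a sphere or a periodic tube. No variational structure and no hypothesis on the topology are needed. The conclusion fails if the invariance under $z\mapsto -z$ is dropped, even for equations arbitrarily close to the constant mean curvature one.
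\end{abstract}

\section{Introduction}

In 1989, N.~Korevaar, R.~Kusner and B.~Solomon \cite{KKS} showed that a properly embedded constant mean curvature (cmc) surface contained in a solid cylinder of $\R^3$ is a surface of revolution. They use the Alexandrov reflection in slightly tilted planes. This only requires a maximum principle, and the theorem was extended to elliptic Weingarten surfaces by H.~Rosenberg and R.~Sa~Earp \cite{RS} and by J.~Aledo, J.~Espinar and J.~G\'alvez \cite{AEG}.

There is no tilted plane of symmetry in $\H^2\times\R$. Nevertheless, L.~Mazet \cite{Maz} proved that a properly embedded cmc surface of finite topology is rotational if it is \emph{cylindrically bounded}, that is, if its projection to $\H^2$ is bounded. He replaces the tilted planes by a computation of fluxes, and a flux exists because the cmc equation is variational.

Other curvature equations have been studied in $\H^n\times\R$. Compact solutions are treated in \cite{ES,GM,LRS}, and Delaunay type hypersurfaces with constant higher order mean curvature are constructed in \cite{LMS,NPR}. For a general equation neither tilted planes nor a flux are available. So one can ask whether Mazet's theorem is a variational phenomenon. Our main result (Theorem~\ref{th:main}) shows that it is not.

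\begin{quote}
\textbf{Theorem.} Let $\Sigma$ be a connected, properly embedded, cylindrically bounded hypersurface of $\H^n\times\R$, $n\ge2$, with bounded geometry. If $\Sigma$ solves an elliptic equation which is invariant under all the isometries of $\H^n\times\R$, then $\Sigma$ is a rotational sphere or a periodic rotational tube.
\end{quote}

The theorem covers elliptic Weingarten equations, in particular the constant higher order mean curvature equations. It also covers $H=h(\nu)$, where $\nu$ is the vertical component of the normal and $h$ is even. It contains the theorem of \cite{Maz} (see Corollary~\ref{cor:examples}). The same proofs apply in $\R^n\times\R$ to equations which depend on the vertical direction; there too, tilted planes cannot be used.

What replaces the flux is the symmetry $z\mapsto-z$. No reflection procedure with horizontal planes appears in the proof, but this symmetry is necessary (Theorem~\ref{th:example}).

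\begin{quote}
\textbf{Theorem.} Let $H_0>1/2$. There are polynomials $h$, arbitrarily close to the constant $H_0$ in $C^\infty([-1,1])$, such that $\H^2\times\R$ contains a properly embedded, cylindrically bounded annulus with bounded geometry and $H=h(\nu)$ which is not rotational.
\end{quote}

Let us also say what is not proved. Bounded geometry is a hypothesis: we obtain no curvature estimate for a general equation. Besides, the proof uses vertical planes of symmetry. It says nothing about the twisted spaces $\mathrm{Nil}_3$ and $\widetilde{\mathrm{PSL}}_2(\R)$, and in particular it does not settle the Alexandrov problem there.

The first part of the proof follows \cite{KKS,Maz}. We use the Alexandrov function to show that each end is asymptotically rotational; a Baire argument replaces the hypothesis on the topology. It then remains to exclude an end which approaches its limit axis from one side.

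This is the new part. We attach to the end the curve $c(z)\in\H^n$ of the centers of its horizontal sections. The symmetry $z\mapsto-z$ yields a bounded function $P$ such that $e^Pc'$ is parallel along $c$, up to an error which is quadratic in the defect of rotational symmetry. So $c$ is almost a geodesic. Since $c$ converges, this forces the defect to decay exponentially. On the other hand, the Harnack inequality shows that a one-sided defect cannot decay exponentially. The blow-up used in this dichotomy is in the style of \cite{KMPS}.

Section~\ref{sec:prelim} gives the definitions and the classical results that we need. Section~\ref{sec:rot} deals with rotational hypersurfaces and constructs $P$. In Section~\ref{sec:alex}, we describe the ends and deduce the main theorem from Proposition~\ref{prop:rigid}. Section~\ref{sec:graphs} studies the curve of centers, and Proposition~\ref{prop:rigid} is proved in Section~\ref{sec:rigid}. The last section contains the example.

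Throughout, $z$ is the real coordinate and $(\rho,\omega)\in\R_+\times\S^{n-1}$ are polar coordinates around a point of $\H^n$. On $\S^{n-1}$, $\dd\omega$ is the invariant probability measure, $\nabla_\omega$ is the gradient and $\Delta$ is the Laplacian.

\section{Previous results}\label{sec:prelim}

\subsection{Elliptic equations}

Let $\Sigma$ be a hypersurface with unit normal $N$ and shape operator $A$, and write $\partial_z=T+\nu N$ with $T$ tangent. We consider equations
\begin{equation}\label{eq:F}
F(A,T,\nu)=0,
\end{equation}
where $F$ is smooth on $\mathrm{Sym}_n\times\R^n\times\R$ and invariant under the action of $O(n)$ on $(A,T)$. We always assume that $F$ is \emph{elliptic}: its derivative with respect to $A$ is positive definite. Such an equation is invariant under the isometries of $\H^n$ and the vertical translations.

The equation is \emph{reversible} if $F(A,-T,-\nu)=F(A,T,\nu)$. It is then also invariant under $z\mapsto-z$. We assume reversibility everywhere except in Section~\ref{sec:example}.

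When two solutions are written as graphs, their difference solves a linear elliptic equation with smooth coefficients. So we can use the strong maximum principle, the Hopf boundary lemma and unique continuation \cite{GT,Aro}. If $Y$ is a Killing field, $\langle N,Y\rangle$ solves the linearized equation.

We also use the Harnack inequality up to the boundary \cite{BCN}. It says that a positive solution of a uniformly elliptic linear equation with smooth bounded coefficients, which vanishes on a smooth open portion of the boundary, is bounded locally up to this portion by a constant times its value at an interior point.

\subsection{Bounded geometry}

A connected, properly embedded, cylindrically bounded hypersurface $\Sigma$ bounds a unique cylindrically bounded domain $\Ome$. We take $N$ pointing into $\Ome$. This is no restriction, since $-F(-A,T,-\nu)$ has the same properties as $F$.

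\begin{defn}
$\Sigma$ has bounded geometry if $A$ and $\nabla A$ are bounded and if, for some $\delta>0$, each point of $\Sigma$ lies on the boundary of a ball of radius $\delta$ contained in $\Ome$.
\end{defn}

Each point of $\Ome$ then lies in such a ball. For a solution of \eqref{eq:F}, the Schauder estimates bound all the derivatives of $A$. In the usual cases only the bound on $A$ has to be assumed.

\begin{lem}\label{lem:bounded}
Let $\Sigma$ be as above, solve \eqref{eq:F} and have bounded $A$. If $n=2$ or $F$ is concave in $A$, then $\nabla A$ is bounded. If $\inf H>0$, the condition on the balls holds.
\end{lem}

\begin{proof}
The first assertion follows from the estimates of Nirenberg, Evans--Krylov and Schauder \cite[Chapter~17]{GT}.

For the second one, compare \cite[Section~2.5]{Maz}. If it fails, there are arbitrarily thin layers of $\Ome$. In normal coordinates, such a layer lies between two graphs $f_1<f_2$ with bounded Hessians, and $f_2-f_1$, $\nabla f_1$, $\nabla f_2$ are arbitrarily small at the origin. The normals of the two graphs are almost opposite. So, on a ball of fixed small radius, the Euclidean Laplacian of $f_2-f_1$ is at most $-\inf H$. Since $f_2-f_1>0$, this bounds $(f_2-f_1)(0)$ from below, a contradiction.
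\end{proof}

\subsection{Ends and limits of translates}\label{sec:limits}

Let $\Sigma$ be a solution with bounded geometry. By counting balls of radius $\delta$, we see that the number of components of $\Ome\cap\{z>z_0\}$ which reach the height $z_0+3\delta$ is bounded independently of $z_0$. So the number of unbounded components is nondecreasing in $z_0$, and it is constant for $z_0$ large. We fix such a $z_0$ and call these components the \emph{top ends}. Above some height, $\Ome$ is the union of its top ends. If $E$ is a top end and $z_1>z_0$, then $E\cap\{z>z_1\}$ has exactly one unbounded component.

In a small ball of fixed radius, $\Sigma$ consists of almost parallel graphs. Because of the balls of radius $\delta$, there are at most two of them, and if there are two, the region between them is outside $\Ome$. In a limit they may touch.

\begin{defn}
Let $I$ be an open interval. A cylindrically bounded open set $U\subset\H^n\times I$ is admissible if, near each point of $\partial U\cap(\H^n\times I)$, it is the disjoint union of one or two regions, each being the inner side of a smooth solution of \eqref{eq:F} through this point. These solutions are called sheets.
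\end{defn}

Let $E$ be a top end, let $z_j\to+\infty$, and let $E_j$ be the translate of $E$ by $-z_j$. Along a subsequence, the sheets of $\partial E_j$ converge smoothly on compact sets, and each oriented limit sheet is approached by only one sheet. The points having a neighborhood contained in $E_j$ for all large $j$ form an admissible set $U\subset\H^n\times\R$. It satisfies the same bounds as $\Ome$. We call $U$ a \emph{limit} of $E$.

\section{Rotational hypersurfaces}\label{sec:rot}

Let $u>0$ be a function on $\S^{n-1}\times I$. The hypersurface $\{\rho=u(\omega,z)\}$ is the \emph{cylindrical graph} of $u$. We denote by $\boF[u]$ the value of $-F$ on it, for the normal pointing towards the axis. This is an elliptic operator. If $u=R(z)$, we write $\boF[R]=f(R,R',R'')$, and we denote by $L_R$ the linearization of $\boF$ at $R$.

\begin{lem}\label{lem:linear}
For any positive function $R$, we have
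\begin{equation}\label{eq:L}
L_Rv=\kappa\Big(v_{zz}+\beta v_z+\gamma\big(\Delta v+(n-1)v\big)\Big),
\end{equation}
where $\kappa>0$, $\gamma>0$ and $\beta$ are smooth functions of $(R,R',R'')$. When the equation is reversible, $f$ is even and $\beta$ is odd in $R'$.
\end{lem}

\begin{proof}
The operator $L_R$ is elliptic and commutes with $O(n)$. So it is a combination of $v_{zz}$, $v_z$, $\Delta v$ and $v$, and the coefficients of $v_{zz}$ and $\Delta v$ are positive.

A hyperbolic translation of the graph in a direction $e$ preserves $z$, so it does not change the function $\boF[R]$. The corresponding variation of $u$ is $\omega\cdot e$. Thus $L_R(\omega\cdot e)=0$, which gives \eqref{eq:L}. The parities come from the invariance under $z\mapsto-z$.
\end{proof}

For the cmc equation, $L_R$ is a multiple of an operator in divergence form. The next lemma is the substitute for this fact.

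\begin{lem}\label{lem:weight}
Let $K\subset(0,\infty)\times\R^2$ be compact. There are a smooth function $P(r,r_1)$ and a constant $C$ such that, on $K$,
$$
\big|r_1P_r+r_2P_{r_1}-\beta(r,r_1,r_2)\big|\le C\,|f(r,r_1,r_2)|.
$$
In particular, if $R$ is a solution with $(R,R',R'')\in K$, then $\beta$ is the derivative of the bounded function $P(R,R')$.
\end{lem}

\begin{proof}
Since $\partial f/\partial r_2=\kappa>0$, the set $\{f=0\}$ is a graph $r_2=G(r,r_1)$ over an open set. This open set is symmetric in $r_1$, $G$ is even in $r_1$ and $\beta(r,r_1,G)$ is odd in $r_1$.

We multiply these two functions by an even cut-off function and apply Whitney's theorem on even functions \cite{Whi}. We obtain $g,k\in C_c^\infty(\R^2)$ such that
$$
r_2=g(r,r_1^2),\qquad \beta=r_1\,k(r,r_1^2)
$$
on a neighborhood of $K\cap\{f=0\}$ in $\{f=0\}$.

In the $(r,y)$ plane, each integral curve of $\partial_r+2g\,\partial_y$ crosses $\{r=0\}$ exactly once. So the equation $Q_r+2gQ_y=k$ has a smooth solution on $\R^2$. We set $P(r,r_1)=Q(r,r_1^2)$. On the above neighborhood,
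$$
r_1P_r+r_2P_{r_1}=r_1(Q_r+2gQ_y)=\beta .
$$
Since $\dd f\neq0$, the inequality follows.
\end{proof}

\begin{lem}\label{lem:osc}
Let $R$ be a solution on a half-line such that $(R,R',R'')$ stays in a compact subset of $(0,\infty)\times\R^2$. Then $R'$ has a zero.
\end{lem}

\begin{proof}
By reversibility we can assume that the half-line is $[z_0,+\infty)$. The function $v=R'$ satisfies $(e^Pv')'+(n-1)\gamma e^Pv=0$. If $v$ does not vanish, $m=e^Pv'/v$ satisfies $m'\le-C^{-1}(1+m^2)$ for some $C>0$. This is impossible on a half-line.
\end{proof}

By reversibility and uniqueness for ordinary differential equations, a solution is even with respect to each of its critical points. So a solution with two critical points extends to a periodic solution, possibly constant. Its graph is called a \emph{Delaunay type hypersurface}.

\section{The Alexandrov function and the main theorem}\label{sec:alex}

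\subsection{The Alexandrov function}

Let $\boG$ be the manifold of oriented geodesics of $\H^n$ and let $g\in\boG$. The vertical hyperplanes $\Pi_t$ orthogonal to $g$ foliate $\H^n\times\R$; here $t$ is an arc length parameter on $g$. We denote by $s$ the function equal to $t$ on $\Pi_t$, by $\partial_s$ the Killing field of the translations along $g$, and by $S_t$ the reflection in $\Pi_t$. An integral curve of $\partial_s$ is called an \emph{orbit}. We use coordinates $(s,y)$, where $y$ labels the orbits.

An admissible set $U$ has the property $(\mathrm R_t)$ if
\begin{center}
for every $x\in U$ with $s(x)>t$, the arc of orbit from $S_t(x)$ to $x$ lies in $U$.
\end{center}
We say that $U$ has a \emph{contact at $t$} in either of the following cases:
\begin{itemize}
\item there is $p\in\partial U$ with $s(p)>t$ and $S_t(p)\in\partial U$;
\item a sheet is tangent to $\partial_s$ at a point of $\Pi_t$.
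\end{itemize}
We need the following form of the argument of Alexandrov.

\begin{lem}\label{lem:reflect}
If $U$ has the property $(\mathrm R_t)$, then $\partial U\cap\{s>t\}$ is transverse to $\partial_s$. If moreover $U$ has a contact at $t$, some component of $U$ is invariant under $S_t$.
\end{lem}

\begin{proof}
By $(\mathrm R_t)$, we have $\langle N,\partial_s\rangle\le0$ on each sheet in $\{s>t\}$. If this function vanishes at a point, it vanishes nearby by the strong maximum principle. Then the forward orbit of this point stays in $\partial U$, which contradicts cylindrical boundedness. So $\langle N,\partial_s\rangle<0$.

Let $B=\{y\,|\,(t,y)\in U\}$. By transversality and $(\mathrm R_t)$, the set $\partial U\cap\{s>t\}$ is the graph $s=\varphi(y)$ of a smooth function on $B$. This set is closed in $\{s>t\}$, so $\varphi\to t$ at $\partial B$.

Let $B'$ be the set of $y\in B$ such that $(2t-\varphi(y),y)\in\partial U$. It is closed in $B$. At such a point, the reflected graph touches a sheet from its inner side, with the same normal. So $B'$ is open by the strong maximum principle.

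A contact of the first kind gives a point of $B'$. At a contact of the second kind, the Hopf lemma shows that the sheet is locally invariant under $S_t$, and again $B'\ne\emptyset$. So $B'$ contains a component $B_0$ of $B$. The connected open set $\{y\in B_0,\ |s-t|<\varphi(y)-t\}$ lies in $U$, and its boundary does not meet $U$. It is the required component.
\end{proof}

Now let $V$ be $\Ome$ or a top end. Following \cite{KKS,Maz}, we define its \emph{Alexandrov function} by
$$
\alpha_{g,V}(z)=\max\frac{s(p)+s(q)}2 .
$$
The maximum is over the pairs $p,q\in\partial V$ at height $z$ which lie on the same orbit and satisfy $\langle N(q),\partial_s\rangle\ge0$. It is $-\infty$ if $\partial V$ has no point at height $z$. These conditions are closed, so $\alpha_{g,V}$ is upper semi-continuous.

On a given orbit, the best choice for $p$ is the last point of $\overline V$. The best choice for $q$ is $p$ if $\langle N(p),\partial_s\rangle=0$. Otherwise it is the preceding point of $\partial V$, and the open arc from $q$ to $p$ lies in $V$. We deduce three facts.
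\begin{itemize}
\item If $\alpha_{g,V}\le t$ on an open interval $I$, then $V\cap\{z\in I\}$ has the property $(\mathrm R_t)$.
\item If $\alpha_{g,V}(z)=t$, there is a contact at $t$ at the height $z$.
\item If the section of $\partial V$ at height $z$ is nonempty and invariant under $S_t$, then $\alpha_{g,V}(z)\ge t$.
\end{itemize}

\begin{lem}\label{lem:alpha}
If $\alpha_{g,V}$ has a finite local maximum with value $t$, then $\Sigma$ and $V$ are invariant under $S_t$. If $E$ is a top end, $\alpha_{g,E}$ has a finite limit $\tau(g)$ at $+\infty$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:reflect} to the part of $V$ in a thin horizontal slab. We find that $\Sigma$ and $S_t(\Sigma)$ share an open piece, with the same normal, and that $S_t(V)$ meets $V$. By unique continuation $S_t(\Sigma)=\Sigma$, and so $S_t(V)=V$.

In particular, a local maximum of $\alpha_{g,E}$ is a global minimum. So, on each segment, the maximum of $\alpha_{g,E}$ is reached at an end point. A bounded function with this property is monotone near $+\infty$ and has a limit.
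\end{proof}

\subsection{The shape of the ends}

\begin{lem}\label{lem:tube}
Let $D$ be $\Ome$ or a component of a limit of a top end. Assume that $D$ is invariant under the isometries of $\H^n$ which fix a point $o$. Assume also that $D$ has the property $(\mathrm R_t)$ for a hyperplane $\Pi_t$ containing $\{o\}\times\R$. Then either $D$ is bounded, or $D=\{\rho<R(z)\}$ for a periodic solution $R$.
\end{lem}

\begin{proof}
Along the orbit of $(o,z)$, the function $\rho$ increases from $0$ to $+\infty$ when $s$ increases from $t$. So $(\mathrm R_t)$ implies that the nonempty sections of $D$ are balls centered at $o$. Thus $D=\{z\in J,\ \rho<R(z)\}$, where $J$ is an open interval. By the transversality in Lemma~\ref{lem:reflect}, $R$ is a smooth solution.

Assume that $J$ contains a half-line on which $R'$ does not vanish. Then $R$ has a limit, which is at least $\delta$. Since the profile curve has bounded curvature, $R'\to0$ and $R''$ is bounded. This contradicts Lemma~\ref{lem:osc}.

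So, if $J$ is unbounded, $R$ has two critical points and is the restriction of a periodic solution. At a finite end point of $J$, the boundary sheet would have a non horizontal tangent space, so the section of $D$ would not be empty there. Hence $J=\R$.
\end{proof}

\begin{defn}
A solution $u$ of $\boF[u]=0$ on $\S^{n-1}\times[z_1,+\infty)$ is almost rotational if $\inf u>0$, $u$ is bounded in every $C^k$ norm, and $\nabla_\omega u\to0$ uniformly as $z\to+\infty$.
\end{defn}

\begin{prop}\label{prop:asymp}
Let $E$ be a top end. There are a point $o\in\H^n$ and an almost rotational solution $u$ such that, for $z$ large, $E=\{\rho<u(\omega,z)\}$ in polar coordinates around $o$. Moreover $\Pi_{\tau(g)}$ contains $\{o\}\times\R$ for every $g\in\boG$.
\end{prop}

\begin{proof}
Let $U$ be a limit of $E$, associated with a sequence $(z_j)$, and let $g\in\boG$. Since $\alpha_{g,E}\to\tau(g)$, the set $U$ has the property $(\mathrm R_{\tau(g)})$. The translates of the maximizing pairs at the heights $z_j$ subconverge to a contact at $\tau(g)$. Indeed, if the two points of the pair have the same limit, they are joined by a short arc in $\overline{E_j}$. So they lie on the same sheet, and the limit sheet is tangent to $\partial_s$.

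For a component $D$ of $U$, let $\boG_D$ be the set of those $g$ for which $S_{\tau(g)}(D)=D$. By Lemma~\ref{lem:reflect}, these countably many sets cover $\boG$. So one of them is not meagre.

\begin{claim}\label{cl:baire}
If $\boG_D$ is not meagre, $D$ is bounded by a Delaunay type hypersurface whose axis lies in $\Pi_{\tau(g)}$ for every $g\in\boG_D$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $o$ be the circumcenter of the projection of $D$ to $\H^n$. It is fixed by $S_{\tau(g)}$ for $g\in\boG_D$. For $g\in\boG$, let $e(g)\in T_o\H^n$ be the unit normal of the leaf through $o$. This map is continuous and $O(n)$-equivariant, hence open. So the closure of $e(\boG_D)$ has an interior point. Thus $D$ is invariant under the reflections in an open set of hyperplanes through $o$, and these reflections generate $O(n)$.

If $D$ were bounded, the sheets converging to $\partial D$ would form a compact component of a translate of $\Sigma$. But $\Sigma$ is connected and not compact. So Lemma~\ref{lem:tube} gives the claim.
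\end{proof}

We fix such a component $D$, with axis $\{o\}\times\R$. Let $U'$ be another limit of $E$. It has a component $D'$ such that $\boG_{D'}\cap\boG_D$ is not meagre. By Claim~\ref{cl:baire}, $D'$ is bounded by a Delaunay type hypersurface. Its axis lies in a somewhere dense set of hyperplanes through $o$, so it is $\{o\}\times\R$.

Hence every limit of $E$ has a component of the form $\{\rho<R(z)\}$ around $o$. It follows that $(o,z)\in E$ for $z$ large. Let $u(\omega,z)$ be the distance from $(o,z)$ to the first point of $\Sigma$ on the horizontal ray of direction $\omega$. Every sequence of translates of $u$ going to infinity subconverges smoothly to a positive periodic function of $z$. So $u$ is almost rotational for $z\ge z_1$, with $z_1$ large.

The set $\{\rho<u,\ z>z_1\}$ is the unbounded component of $E\cap\{z>z_1\}$, and the other components have bounded height. This proves the first assertion. In particular every limit is connected, so $\boG_D=\boG$, and this gives the second one.
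\end{proof}

\subsection{The main theorem}

The following proposition plays the role of the flux argument of \cite{Maz}. It is proved in Section~\ref{sec:rigid}.

\begin{prop}\label{prop:rigid}
Let $u$ be an almost rotational solution of a reversible equation. Let $e\in\S^{n-1}$ and let $\sigma$ be the reflection of $\S^{n-1}$ in $e^\perp$. If $u(\sigma\omega,z)\ge u(\omega,z)$ whenever $\omega\cdot e>0$, then $u(\sigma\omega,z)\equiv u(\omega,z)$.
\end{prop}

\begin{thm}\label{th:main}
Let $\Sigma\subset\H^n\times\R$, $n\ge2$, be a connected, properly embedded, cylindrically bounded hypersurface with bounded geometry. If $\Sigma$ solves a reversible elliptic equation \eqref{eq:F}, then $\Sigma$ is a rotational sphere or a Delaunay type hypersurface.
\end{thm}

\begin{proof}
Let $g\in\boG$ and $t=\sup\alpha_{g,\Ome}$. Assume that this supremum is not reached. By upper semi-continuity, and after changing $z$ into $-z$ if necessary, we have $t=\limsup_{+\infty}\alpha_{g,\Ome}$. For $z$ large, $\alpha_{g,\Ome}$ is the maximum of the Alexandrov functions of the finitely many top ends. So one of these ends $E$ satisfies $\alpha_{g,E}<t$ and $\tau(g)=t$.

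Let $o$ and $u$ be given by Proposition~\ref{prop:asymp}. Then $\Pi_t$ contains the axis. The property $(\mathrm R_t)$ shows that $u$ satisfies the hypothesis of Proposition~\ref{prop:rigid}, with $e$ normal to $\Pi_t$. So $E$ is invariant under $S_t$ for $z$ large, and $\alpha_{g,E}\ge t$ there. This is a contradiction.

Thus the supremum is reached, and $S_t(\Ome)=\Ome$ by Lemma~\ref{lem:alpha}. So $\Pi_t$ passes through the circumcenter of the projection of $\Ome$. Since $g$ is arbitrary, $\Ome$ is symmetric with respect to every vertical hyperplane through this point. We conclude with Lemma~\ref{lem:tube}. In the bounded case, $\Sigma$ is a compact rotational hypersurface which meets its axis, so it is a sphere.
\end{proof}

\begin{cor}\label{cor:examples}
Let $\Sigma$ be connected, properly embedded and cylindrically bounded, with bounded second fundamental form. The conclusion of Theorem~\ref{th:main} holds in each of the following cases.
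\begin{enumerate}
\item $n=2$, $\inf H>0$ and $\Sigma$ solves a reversible elliptic equation, for example an elliptic Weingarten equation.
\item The $k$-th mean curvature $H_k$ is a positive constant and the principal curvatures lie in the G\aa rding cone $\Gamma_k$.
\item $H=h(\nu)$, where $h$ is smooth, positive and even.
\end{enumerate}
\end{cor}

\begin{proof}
In the second case, let $F(A)$ be the number $\lambda$ such that $A-\lambda I$ lies in $\Gamma_k$ and has the prescribed $H_k$. This function is smooth, elliptic and concave. Moreover $H\ge H_k^{1/k}$ on $\Gamma_k$. So Lemma~\ref{lem:bounded} applies in all three cases.
\end{proof}

A cylindrically bounded, properly embedded cmc surface of finite topology in $\H^2\times\R$ has $H>1/2$ and bounded curvature (see \cite{HLR} and \cite[Sections~1 and~2]{Maz}). So the corollary contains Mazet's theorem.

\section{Almost rotational graphs}\label{sec:graphs}

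In this section and the next one, $u$ is an almost rotational solution around a point $o$. The constants depend on $u$ and $F$, but not on the height.

\subsection{The curve of centers}

We see $\H^n$ as the hyperboloid in the Minkowski space. Let $\Ome_z=\{\rho<u(\cdot,z)\}\subset\H^n$. Its \emph{center} $c(z)$ is the point of $\H^n$ proportional to $\int_{\Ome_z}x\,\dd x$. Its \emph{radius} $r(z)$ is the radius of the ball with the same volume. These functions are smooth and do not depend on the origin of the polar coordinates. We have $c(z)\to o$.

Let $x$ be close to $o$. By the implicit function theorem, the graph of $u$ is also the cylindrical graph of a function $u^x$ around $x$, and $u^x(\omega,z)$ is bounded in every $C^k$ norm as a function of $(x,\omega,z)$. We write
$$
u^x=R^x(z)+v^x(\omega,z),\qquad\text{with}\quad\int v^x\,\dd\omega=0 .
$$

The derivatives of $u^x$ along the Killing fields of $\S^{n-1}$ solve the linearized equation. Since $v^x$ and its $z$-derivatives have mean zero, the Schauder estimates give
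\begin{equation}\label{eq:schauder}
\|v^x\|_{C^k(|z-z_0|\le1/2)}\le C_k\sup_{|z-z_0|\le1}|\nabla_\omega u^x| .
\end{equation}

For $z_0$ large, we measure the defect of rotational symmetry by
$$
a(z_0)=\sup_{|z-z_0|\le1}\big|\nabla_\omega u^{c(z_0)}\big| .
$$
The function $a$ is continuous and tends to $0$. It is important that it is computed around the moving center and not around $o$.

We fix a compact set $K\subset(0,\infty)\times\R^2$ which contains the $2$-jets of $r$ and of all the $R^x$. Let $P$ be given by Lemma~\ref{lem:weight}.

\subsection{An approximate geodesic equation}

\begin{prop}\label{prop:geodesic}
The vector field $X=e^{P(r,r')}c'$ along $c$ satisfies, for $z$ large,
$$
|X|\le Ca\qquad\text{and}\qquad\Big|\frac{DX}{\dd z}\Big|\le Ca^2 .
$$
\end{prop}

\begin{proof}
We fix $z_0$ and use polar coordinates around $c(z_0)$. We omit the superscript, so the graph is that of $R+v$, and we write $a=a(z_0)$. By \eqref{eq:schauder}, $v=O(a)$ in every $C^k$ norm near $z_0$. The Taylor formula gives
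\begin{equation}\label{eq:taylor}
0=f(R,R',R'')+L_Rv+O(a^2).
\end{equation}

Let $v_1(z)=n\int v\,\omega\,\dd\omega\in\R^n$. We integrate \eqref{eq:taylor} against $1$ and against $\omega$. Using \eqref{eq:L}, we get
\begin{equation}\label{eq:modes}
f(R,R',R'')=O(a^2),\qquad v_1''+\beta(R,R',R'')\,v_1'=O(a^2).
\end{equation}

Let $\xi(z)\in\R^n$ be the position of $c(z)$ in the Klein model centered at $c(z_0)$. With $b(\rho)=\int_0^\rho\sinh^n$, we have
$$
\xi=\frac{n\int b(R+v)\,\omega\,\dd\omega}{\int\sinh^n(R+v)\,\dd\omega}.
$$
We expand this formula, and the one for the volume of $\Ome_z$, with respect to $v$. In the $C^2$ norm near $z_0$, we obtain
\begin{equation}\label{eq:center}
\xi=v_1+O(a^2),\qquad r=R+O(a^2).
\end{equation}

At the origin of the Klein model, the metric is Euclidean and the Christoffel symbols vanish. Since $\xi(z_0)=0$, we have at $z_0$
$$
c'=O(a),\qquad \frac{Dc'}{\dd z}+\beta(R,R',R'')\,c'=O(a^2).
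$$

Finally, $f(r,r',r'')=O(a^2)$ by \eqref{eq:modes} and \eqref{eq:center}. So, by Lemma~\ref{lem:weight}, the derivative of $P(r,r')$ is $\beta(R,R',R'')+O(a^2)$. The proposition follows.
\end{proof}

\subsection{Jacobi fields with slow growth}

\begin{lem}\label{lem:jacobi}
There is $\eps>0$ with the following property. Let $R$ be a solution on $\R$ with $(R,R',R'')\in K$. Let $v$ satisfy $L_Rv=0$ on $\S^{n-1}\times\R$, and let $v_1=n\int v\,\omega\,\dd\omega$.
\begin{enumerate}
\item The vector $e^{P(R,R')}v_1'$ is constant.
\item If $\int v\,\dd\omega=0$ and $|v|\le Ce^{2\eps|z|}$, then $v=v_1(z)\cdot\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y(z)$ be the coefficient of $v$ on a spherical harmonic with eigenvalue $\lambda$. We define a variable $\zeta$ by $\dd\zeta=e^{-P}\dd z$. Since $P'=\beta$, the equation $L_Rv=0$ gives
$$
y_{\zeta\zeta}=e^{2P}\gamma\,(\lambda-n+1)\,y .
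$$
For $\lambda=n-1$, this is the first assertion.

The higher eigenvalues are at least $2n$. For them the coefficient of $y$ is at least $m^2$, where $m>0$ depends only on $F$, $K$ and $P$. A nonzero solution then grows at least like $e^{m|\zeta|}$ in one direction. So any $\eps$ with $2\eps<m\min_Ke^{-P}$ works.
\end{proof}

\section{The rigidity of the ends}\label{sec:rigid}

This section contains the proof of Proposition~\ref{prop:rigid}.

\subsection{The defect decays exponentially}

\begin{lem}\label{lem:decay}
With $\eps$ as in Lemma~\ref{lem:jacobi}, we have $|\nabla_\omega u|\le Ce^{-\eps z}$.
\end{lem}

\begin{proof}
It is enough to prove that $a(z)\le Ce^{-\eps z}$. Indeed, $|c'|\le Ca$ then gives $d(c(z),o)\le Ce^{-\eps z}$, and $u^x$ depends smoothly on $x$, with uniform bounds.

Let $a$ be defined on $[z_2,+\infty)$ and assume that $e^{\eps z}a(z)$ is unbounded. We choose $y_j\to+\infty$ such that the maximum of this function on $[z_2,y_j]$ is positive and reached at $y_j$. Since $a\to0$, the maximum of $a$ on $[y_j,+\infty)$ is reached at some point $z_j$. With $a_j=a(z_j)>0$, we have
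\begin{equation}\label{eq:choice}
a(z)\le a_j\quad\text{for }z\ge z_j,\qquad a(z)\le a_j\,e^{\eps(z_j-z)}\quad\text{for }z_2\le z\le z_j .
\end{equation}

\begin{claim}\label{cl:speed}
Along a subsequence, $|X(z_j)|\ge\theta a_j$ for some $\theta>0$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $x_j=c(z_j)$. By \eqref{eq:choice} and Proposition~\ref{prop:geodesic}, we have $d(c(z),x_j)\le Ca_je^{2\eps|z-z_j|}$. So, at the height $z$,
$$
|\nabla_\omega u^{x_j}|\le a(z)+C\,d(c(z),x_j)\le Ca_je^{2\eps|z-z_j|}.
$$

By \eqref{eq:schauder}, a subsequence of $a_j^{-1}v^{x_j}(\cdot,z_j+\cdot)$ converges smoothly on compact sets to a function $v$. This function has mean zero and satisfies $|v|\le Ce^{2\eps|z|}$. It is not zero, since $\sup_{|z|\le1}|\nabla_\omega v|=1$. We can also assume that $R^{x_j}(z_j+\cdot)$ converges to a solution $R$ defined on $\R$.

The expansion \eqref{eq:taylor} holds on each interval of fixed length around $z_j$, with an error $O(a_j^2)$. We subtract its mean over $\S^{n-1}$, divide by $a_j$ and take the limit. This gives $L_Rv=0$. So $v=v_1(z)\cdot\omega$ by Lemma~\ref{lem:jacobi}.

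By \eqref{eq:center}, $v_1(0)=0$ and $|v_1'(0)|=\lim|c'(z_j)|/a_j$. Since $e^Pv_1'$ is constant and $v\not\equiv0$, we have $v_1'(0)\neq0$. The claim follows.
\end{proof}

We now work in normal coordinates at $o$. For $z\ge z_j$, both $c'$ and $X$ are $O(a_j)$. So the terms involving the Christoffel symbols are $O(a_j^2)$, and Proposition~\ref{prop:geodesic} gives $|\dd X/\dd z|\le Ca_j^2$ for the ordinary derivative.

Let $e_j$ be the Euclidean unit vector in the direction of $X(z_j)$. By Claim~\ref{cl:speed}, there is $\ell>0$ independent of $j$ such that, for $j$ large,
$$
X(z)\cdot e_j\ge\frac{\theta a_j}2\qquad\text{for }z_j\le z\le z_j+\frac{\ell}{a_j}.
$$
Since $c'=e^{-P}X$, we get
$$
\big(c(z_j+\ell/a_j)-c(z_j)\big)\cdot e_j\ge\frac{\theta\ell}2\min_Ke^{-P}>0 .
$$
This contradicts the convergence of $c$.
\end{proof}

\subsection{A one-sided defect decays slowly}

Let $u$, $e$ and $\sigma$ be as in Proposition~\ref{prop:rigid}, and let $w(\omega,z)=u(\sigma\omega,z)-u(\omega,z)$. This function is odd under $\sigma$ and nonnegative on $\{\omega\cdot e>0\}$. It solves a uniformly elliptic linear equation, obtained by integrating the linearization of $\boF$ along the segment from $u$ to $u\circ\sigma$. The coefficients are bounded in every $C^k$ norm. Along any sequence of translations going to infinity, this operator subconverges to some $L_R$, with $R$ as in Lemma~\ref{lem:jacobi}.

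Assume that $w\not\equiv0$. Then $w>0$ on $\{\omega\cdot e>0,\ z>z_1\}$ by the strong maximum principle. So
$$
y(z)=\int w\,(\omega\cdot e)\,\dd\omega>0 .
$$

\begin{claim}\label{cl:slow}
We have $y'/y\to0$ at $+\infty$.
\end{claim}

\begin{proof}
Let $z_j\to+\infty$. The interior Harnack inequality gives $w(e,z_j)\le Cy(z_j)$. The Harnack inequality up to the boundary then gives
$$
\sup_{|z-z_j|\le M}|w|\le C_M\,y(z_j)
$$
for every $M$ and for $j$ large. So a subsequence of $w(\cdot,z_j+\cdot)/y(z_j)$ converges smoothly to a solution of $L_Rw_\infty=0$ on $\S^{n-1}\times\R$.

The corresponding function $y_\infty$ is nonnegative on $\R$, and $e^Py_\infty'$ is constant by Lemma~\ref{lem:jacobi}. Since $P$ is bounded, this constant is zero. So $y'(z_j)/y(z_j)\to0$ along the subsequence, and the claim is proved.
\end{proof}

By Claim~\ref{cl:slow}, $z^{-1}\log y(z)\to0$. But Lemma~\ref{lem:decay} gives $y(z)\le Ce^{-\eps z}$. This contradiction shows that $w\equiv0$. This proves Proposition~\ref{prop:rigid} and completes the proof of Theorem~\ref{th:main}.

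\section{A non reversible equation}\label{sec:example}

Without reversibility, a primitive of $\beta$ may tend to $+\infty$ at both ends of a rotational solution. The axis can then move by a finite amount from $z=-\infty$ to $z=+\infty$. An equation of van der Pol type produces this behavior.

\begin{thm}\label{th:example}
Let $H_0>1/2$ and $\eta>0$. For $\mu>0$ small, the equation
\begin{equation}\label{eq:vdp}
H=H_0+\eta(\nu^3-\mu\nu)
\end{equation}
has a solution in $\H^2\times\R$ which is a cylindrical graph over $\S^1\times\R$, is cylindrically bounded, has bounded geometry and is not rotational.
\end{thm}

\subsection{The rotational solutions}

Let $R_0$ satisfy $\coth R_0=2H_0$. For a rotational graph, with $W=\sqrt{1+R'^2}$, we have
$$
\nu=\frac{R'}W,\qquad 2H=\frac{\coth R}W-\frac{R''}{W^3}.
$$
The function $J=\sinh R/W-2H_0\cosh R$ has a nondegenerate local maximum at $(R,R')=(R_0,0)$. Along a solution of \eqref{eq:vdp},
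\begin{equation}\label{eq:J}
J'=2\eta\,W\sinh R\,(\nu^4-\mu\nu^2).
\end{equation}
With $\gamma_0=\sinh^{-2}R_0$, the linearization of \eqref{eq:vdp} at the cylinder $R\equiv R_0$ is
\begin{equation}\label{eq:lincyl}
v_{zz}-2\eta\mu\,v_z+\gamma_0(v_{\omega\omega}+v)=0 .
\end{equation}

So the rotational equation has a Hopf bifurcation at $\mu=0$. By \eqref{eq:J}, when $\mu=0$ the increment of $J$ over one turn is positive and of the order of the fourth power of the amplitude. So the bifurcation is nondegenerate and supercritical.

Thus, for $\mu>0$ small, there is a hyperbolic attracting periodic solution $R_\mu$. There is also a solution $R_*$ which tends to $R_0$ at $-\infty$ and to the orbit of $R_\mu$ at $+\infty$. Both converge uniformly to $R_0$, with their derivatives, as $\mu\to0$.

Formula \eqref{eq:L} does not use reversibility. It shows that the nontrivial Floquet multiplier of $R_\mu$ is $\Lambda=\exp(-\oint\beta\,\dd z)$, and so $\Lambda<1$.

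\subsection{The center manifold}

We use the following reduction theorem (see \cite{Mie} and \cite[Chapter~2]{HI}). Let $\mathcal Z\subset\mathcal X$ be Hilbert spaces. Consider an equation $U'=\mathbf LU+\mathbf N(U,\mu)$, where $\mathbf L:\mathcal Z\to\mathcal X$ is bounded and $\mathbf N:\mathcal Z\times\R\to\mathcal X$ is smooth near the origin, with $\mathbf N(0,0)=0$ and $D_U\mathbf N(0,0)=0$. Assume that
\begin{itemize}
\item the spectrum of $\mathbf L$ in some strip around the imaginary axis consists of imaginary eigenvalues, with total multiplicity $d<\infty$;
\item $\|(i\lambda-\mathbf L)^{-1}\|_{\mathcal X\to\mathcal X}\le C/|\lambda|$ for real $\lambda$ with $|\lambda|$ large.
\end{itemize}
Then, for any $k$, there are a neighborhood $\mathcal O$ of $0$ in $\mathcal Z$ and, for $\mu$ small, a locally invariant manifold $M_\mu$ of dimension $d$. It is a $C^k$ graph over the central subspace, it depends in a $C^k$ way on $\mu$, and the equation induces a $C^k$ flow on it. It contains every solution which stays in $\mathcal O$ for all $z\in\R$.

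\begin{proof}[Proof of Theorem~\ref{th:example}]
We solve \eqref{eq:vdp} for $u_{zz}$ and set $U=(u-R_0,u_z)$. We work with even functions on $\S^1$, in the Sobolev spaces $\mathcal Z=H^3\times H^2$ and $\mathcal X=H^2\times H^1$. The nonlinearity is smooth because $H^1(\S^1)$ is an algebra. By \eqref{eq:lincyl}, the spectrum of $\mathbf L$ consists of $\pm i\sqrt{\gamma_0}$, the double eigenvalue $0$, and the numbers $\pm\sqrt{\gamma_0(k^2-1)}$ for $k\ge2$. The resolvent estimate follows from a Fourier expansion. So the theorem applies with $d=4$.

For $\mu>0$ small, $M_\mu$ contains $R_0$, $R_\mu$ and $R_*$. It also contains their small translates along the geodesic of symmetry. The linearized flow of $M_\mu$ along $R_0$ or $R_\mu$ gives a four dimensional space of Jacobi fields whose growth rates tend to $0$ with $\mu$. The Fourier modes $k\ge2$ have growth rates bounded away from $0$. So this space consists exactly of the modes $0$ and $1$.

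At the cylinder, \eqref{eq:lincyl} gives the exponents
$$
0,\qquad 2\eta\mu,\qquad \eta\mu\pm i\sqrt{\gamma_0-\eta^2\mu^2}.
$$
The exponent $0$ corresponds to the curve of translated cylinders. So this curve of equilibria is normally repelling in $M_\mu$. Hence an orbit which starts close to $R_0$ stays close to it as $z\to-\infty$.

At $R_\mu$, the mode $0$ has the multipliers $1$ and $\Lambda$. By \eqref{eq:L}, the mode $1$ solves $y''+\beta y'=0$, so its multipliers are also $1$ and $\Lambda$. The two multipliers $1$ correspond to the vertical and horizontal translations. So the surface formed by the translates of $R_\mu$ is normally attracting in $M_\mu$. Hence an orbit which starts close to the orbit of $R_\mu$ stays close to it as $z\to+\infty$.

By continuous dependence, all initial data in $M_\mu$ close to those of $R_*$ give solutions which stay in $\mathcal O$ for every $z\in\R$. Elliptic regularity shows that these graphs are smooth and have bounded geometry. Their initial data fill an open set of dimension $4$.

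A rotational solution which is even in $\omega$ has its axis over the geodesic of symmetry. So it depends smoothly on only three parameters: the position of the axis, $R(0)$ and $R'(0)$. Hence almost all of the above solutions are not rotational.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEG} J.~A. Aledo, J.~M. Espinar and J.~A. G\'alvez. The Codazzi equation for surfaces. \emph{Adv. Math.} 224 (2010).

\bibitem{Aro} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. \emph{J. Math. Pures Appl.} 36 (1957).

\bibitem{BCN} H.~Berestycki, L.~Caffarelli and L.~Nirenberg. Inequalities for second-order elliptic equations with applications to unbounded domains I. \emph{Duke Math. J.} 81 (1996).

\bibitem{ES} M.~F. Elbert and R.~Sa~Earp. Constructions of $H_r$-hypersurfaces, barriers and Alexandrov theorem in $\H^n\times\R$. arXiv:1402.6886.

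\bibitem{GM} J.~A. G\'alvez and P.~Mira. Rotational symmetry of Weingarten spheres in homogeneous three-manifolds. arXiv:1807.09654.

\bibitem{GT} D.~Gilbarg and N.~Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{HI} M.~Haragus and G.~Iooss. \emph{Local bifurcations, center manifolds, and normal forms in infinite-dimensional dynamical systems}. Springer, 2011.

\bibitem{HLR} D.~Hoffman, J.~de~Lira and H.~Rosenberg. Constant mean curvature surfaces in $M^2\times\R$. \emph{Trans. Amer. Math. Soc.} 358 (2006).

\bibitem{KKS} N.~Korevaar, R.~Kusner and B.~Solomon. The structure of complete embedded surfaces with constant mean curvature. \emph{J. Differential Geom.} 30 (1989).

\bibitem{KMPS} N.~Korevaar, R.~Mazzeo, F.~Pacard and R.~Schoen. Refined asymptotics for constant scalar curvature metrics with isolated singularities. \emph{Invent. Math.} 135 (1999).

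\bibitem{LMS} R.~F. de~Lima, F.~Manfio and J.~P. dos~Santos. Hypersurfaces of constant higher order mean curvature in $M\times\R$. arXiv:2008.09805.

\bibitem{LRS} R.~F. de~Lima, A.~K. Ramos and J.~P. dos~Santos. Elliptic Weingarten hypersurfaces of Riemannian products. arXiv:2110.06299.

\bibitem{Maz} L.~Mazet. Cylindrically bounded constant mean curvature surfaces in $\H^2\times\R$. arXiv:1203.2746.

\bibitem{Mie} A.~Mielke. Reduction of quasilinear elliptic equations in cylindrical domains with applications. \emph{Math. Methods Appl. Sci.} 10 (1988).

\bibitem{NPR} B.~Nelli, G.~Pipoli and G.~Russo. On constant higher order mean curvature hypersurfaces in $\H^n\times\R$. arXiv:2304.00349.

\bibitem{RS} H.~Rosenberg and R.~Sa~Earp. The geometry of properly embedded special surfaces in $\R^3$; e.g., surfaces satisfying $aH+bK=1$, where $a$ and $b$ are positive. \emph{Duke Math. J.} 73 (1994).

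\bibitem{Whi} H.~Whitney. Differentiable even functions. \emph{Duke Math. J.} 10 (1943).

\end{thebibliography}

\end{document}
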